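# Deciding Separation Logic with Lists and Magic Wands via Small Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantifier-free separation logic with list segments and the magic wand is undecidable under the standard semantics. We determine how far the nesting of wands must be restricted to regain decidability. If septraction, the dual of the wand, never occurs under negation, then satisfiable formulae have models of polynomial size. Their satisfiability is PSPACE-complete, and NP-complete if only atoms are negated. These formulae also translate to monadic second-order logic. This decides their entailment and, more generally, an alternation-free fragment that contains every formula without nested wands. Two nested wands already give undecidability. Finally, without the separating conjunction, the logic is PSPACE-complete for arbitrary nesting. The NP bound and the last result answer two questions of Demri, Lozes, and Mansutti.

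## 1 Introduction

Separation logic (SL) [6, 12] describes the memory of a program using two spatial connectives. The separating conjunction $\varphi\ast\psi$ splits the heap, and the magic wand $\varphi\mathbin{-\!\ast}\psi$ quantifies over its extensions. Together with inductive predicates such as the list segment $\mathsf{ls}(x,y)$, they form the basic vocabulary of proofs about linked data structures.

Decision procedures support this vocabulary only in part. Dacík, Rogalewicz, Vojnar, and Zuleger [4] use small models to decide *boolean separation logic* (BSL), which nests $\ast$ with conjunction, disjunction, and guarded negation over lists. They name septractions and magic wands as a next step. That step cannot be taken in full, since quantifier-free SL with $\ast$, $\mathbin{-\!\ast}$, and $\mathsf{ls}$ is undecidable [5]. Demri, Lozes, and Mansutti [5] left two basic restrictions open: the positive fragment with septraction, and the logic without $\ast$.

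In this paper, we settle both cases and locate the border of decidability in terms of the nesting of wands. We keep the standard semantics and allow the atom $\mathsf{true}$.

Several verification tasks lead to the formulae we consider. Recall that the septraction $\varphi\mathbin{-\!\circledast}\psi$ holds if *some* extension satisfying $\varphi$ makes $\psi$ true. The strongest postcondition of `x.next := y` from $\varphi$ is $\exists z.\ x\mapsto y\ast(x\mapsto z\mathbin{-\!\circledast}\varphi)$, so symbolic execution nests septractions without negating them. Stability checks in rely-guarantee reasoning are entailments $(\alpha\mathbin{-\!\circledast}\varphi)\ast\beta\models\varphi$ [15]. Invariants of list traversals use wands such as $\mathsf{ls}(y,z)\mathbin{-\!\ast}\mathsf{ls}(x,z)$.

The formula $\mathsf{true}\mathbin{-\!\circledast}\mathsf{ls}(x,y)$, which describes partially built lists, shows the difficulty. Its models have arbitrarily many fragments that no variable points to, and different subformulae may link the same fragments in different orders. The decomposition into chunks with named ends, on which BSL relies, is therefore unavailable.

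*Contributions.* We prove the following classification.

| Fragment | Restriction | Satisfiability |
|---|---|---|
| positive | only atoms are negated | NP-complete (Thm. 2) |
| existential | no septraction under negation | PSPACE-complete (Thm. 2) |
| alternation-free | operands of septractions are existential | decidable (Thm. 3) |
| wand depth 1 | no nested wands | decidable (Thm. 3) |
| wand depth 2 | at most two nested wands | undecidable (Thm. 4) |
| $\ast$-free | no separating conjunction | PSPACE-complete (Thm. 5) |

The first two rows follow from a polynomial small-model property (Theorem 1). The next two fragments are closed under negation, so their entailment is decidable too, and they stay decidable with first-order quantifiers outside the wands. Our heaps have one pointer field, so the doubly-linked and nested lists of [4] are not covered. All proofs are given in the appendices.

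*Related work.* Quantifier-free SL without lists is PSPACE-complete [2], and so is SL with lists but without wands [5]. Earlier decidable combinations bound the size of the added heap [1], restrict reachability predicates under wands [5, 8], or guard the wand [9]. Strong-separation logic [11] allows full nesting but changes the semantics of the spatial connectives. For the positive fragment, Thakur, Breck, and Reps [13] gave a semi-decision procedure for unsatisfiability.

Two-variable logic with arbitrarily many successor relations was recently shown decidable over finite structures in 2EXPSPACE [7]. It also concerns lists that share edges and may offer another route to the decidability of positive satisfiability. We do not use it.

We reuse several ideas. Our tight heaps correspond to the positive models of [4, 11], and our critical locations are a variant of the meet points of [5]. Lemma 2 is a variant of the small-heap argument of [5]. The translation of $\ast$ to monadic second-order logic and the coding of data by in-degrees go back to [1]. The simulation of a quantified variable by a heap cell comes from [5].

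## 2 Preliminaries

*Graphs and paths.* A *path* is a non-empty sequence of edges $(a_0,a_1),\dots,(a_{k-1},a_k)$ with distinct sources and distinct targets. Its *ends* are $a_0,a_k$, and its other vertices are *inner*. It is *open* if $a_0\ne a_k$.

*Numbers.* We write $i=_tj$ if $i=j$ or $i,j\ge t$. This relation is compatible with addition. If $i_1+i_2=_{t_1+t_2}j$, then $j=j_1+j_2$ for some $j_1=_{t_1}i_1$ and $j_2=_{t_2}i_2$.

*Monadic second-order logic.* A *transduction* chooses finitely many subsets of a structure as parameters and takes a fixed number of copies of the universe. It then defines an output structure inside these copies by formulae of monadic second-order logic (MSO). We use three standard facts [3, 14].

- **(M1)** From a transduction and an MSO formula, one can compute an MSO formula stating that some output satisfies the given one.
- **(M2)** The rank-$r$ MSO theory of a disjoint union depends only on the rank-$r$ theories of its components. The rank-$r$ theory of a $k$-element linear order is ultimately periodic in $k$, with computable threshold and period.
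- **(M3)** MSO satisfiability over finite ordered labelled trees is decidable.

## 3 Separation Logic

*Syntax.* Formulae are given by the grammar

$$
\begin{aligned}
\varphi_A&::=\mathsf{true}\mid\mathsf{emp}\mid x=y\mid x\mapsto y\mid x\hookrightarrow y\mid\mathsf{ls}(x,y),\\
\varphi&::=\varphi_A\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\ast\varphi\mid\varphi\mathbin{-\!\circledast}\varphi .
\end{aligned}
$$

The wand $\varphi\mathbin{-\!\ast}\psi$ abbreviates $\neg(\varphi\mathbin{-\!\circledast}\neg\psi)$, and double negations are cancelled.

*Memory model.* We fix a countably infinite set of locations. A *cell* is a pair $(a,b)$ of locations with *source* $a$ and *target* $b$. A *heap* is a finite set of cells with distinct sources, which we call *allocated*. We view heaps as graphs and write $h_1\uplus h_2$ for the union of heaps that allocate disjoint sets.

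A *stack* $s$ maps a finite non-empty set of variables to locations. Its values are *named*. We write $N$ for their set and put $n=|N|$. A location is *fresh* if it is unnamed and occurs in no heap under consideration.

*Semantics.* Equalities and boolean connectives have their usual meaning. The other cases of $(s,h)\models\varphi$ are as follows.

| $\varphi$ | Condition |
|---|---|
| $\mathsf{emp}$ | $h=\emptyset$ |
| $x\mapsto y$ | $h=\{(s(x),s(y))\}$ |
| $x\hookrightarrow y$ | $(s(x),s(y))\in h$ |
| $\mathsf{ls}(x,y)$ | $h$ is an open path from $s(x)$ to $s(y)$, or $h=\emptyset$ and $s(x)=s(y)$ |
| $\psi_1\ast\psi_2$ | $h=h_1\uplus h_2$ for some $h_1\models\psi_1$ and $h_2\models\psi_2$ |
| $\psi_1\mathbin{-\!\circledast}\psi_2$ | $h\uplus g\models\psi_2$ for some $g\models\psi_1$ |

We omit the stack when it is fixed. Satisfaction is invariant under *renamings*, that is, permutations of locations that fix $N$.

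*Fragments.* A formula is *wand-free* if it contains no septraction. Its *wand depth* is the nesting depth of its septractions. Closing under $\wedge,\vee,\ast,\mathbin{-\!\circledast}$, we obtain

- the *existential* formulae from the wand-free ones,
- the *positive* formulae from atoms and negated atoms, and
- the *basic* formulae from $\mathsf{true}$, $\mathsf{emp}$, $x=y$, $x\neq y$, $x\mapsto y$, and $\mathsf{ls}(x,y)$.

We call these generators *leaves*. The *alternation-free* formulae are obtained from the existential ones using $\neg,\wedge,\vee,\ast$. They include all formulae of wand depth one.

The formula $x\mapsto x\mathbin{-\!\circledast}\mathsf{true}$ says that $x$ is unallocated. To model $\mathsf{nil}$, conjoin this formula for $\mathsf{nil}$ to the input and to the left operand of each septraction. This preserves the positive, existential, alternation-free, and $\ast$-free fragments.

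*Witnesses.* A *witness* for $h\models\varphi$, with $\varphi$ existential, records the heaps used in the evaluation. It has *nodes* labelled by heaps, and its root is labelled by $h$.

- For a leaf, it is a single node that carries the leaf.
- For a disjunction, it is a witness for one disjunct.
- For a conjunction, it consists of two witnesses with their roots merged.
- For $\ast$, the root and the roots of two sub-witnesses form a *triangle* with *sum* $h$ and *parts* $h_1,h_2$.
- For $\mathbin{-\!\circledast}$, they form a triangle with sum $h\uplus g$ and parts $h,g$.

There are at most $|\varphi|$ nodes, and the incidence graph of nodes and triangles is a tree. Any relabelling that respects the triangles and the leaves is again a witness.

## 4 Small-Model Property

The idea is to keep in each heap of a witness only the shape of the part reachable from the stack. The rest is replaced by interchangeable path fragments. Their numbers and lengths must fit in all triangles at once, which we achieve using the tree structure of witnesses.

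Let $R(h)$ be the set of cells whose source is reachable from $N$ in zero or more steps. The other cells of $h$ are *loose*. A location is *critical* if it is named, is an unallocated target of a cell of $R(h)$, or is the target of two cells of $R(h)$. We write $K(h)$ for the set of critical locations. For a witness $W$, we write $K(W)$ for the union of these sets over its heaps.

We have $|K(h)|\le2n$. Indeed, follow the pointers from each named location in turn until reaching a named, unallocated, or previously visited location. Every unnamed critical location is such a stopping point.

For $Q\supseteq K(h)$, a *$Q$-arc* of $h$ is a path in $R(h)$ with ends in $Q$ and no inner location in $Q$. There are at most $|Q|$ arcs, and they partition $R(h)$. Each inner location has exactly one incoming and one outgoing cell in $R(h)$.

A heap is *tight* if it has no loose cell and $K(h)=N$. All models of $\mathsf{emp}$, $x\mapsto y$, and $\mathsf{ls}(x,y)$ are tight.

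**Lemma 1 (Triangles).** *Let $H=h_1\uplus h_2$ and $Q\supseteq K(H)\cup K(h_1)\cup K(h_2)$.*

1. *Every $Q$-arc of a part is a $Q$-arc of $H$. The other $Q$-arcs of $H$, called* broken, *consist of cells that are loose in their parts.*
2. *If a cell of $R(H)$ is loose in its part, then neither part is tight.*
3. *If $H$ is tight and some part is not, then some unnamed location has its incoming and outgoing cells in different parts, and $H$ has a broken arc.*
4. *If two of the three heaps are tight, so is the third.*

The next lemma removes negation from the leaves.

**Lemma 2 (Descriptions).** *Let $\theta$ be wand-free and $(s,h)\models\theta$. There is a basic formula $\chi$ of size $O(|\theta|^2)$ such that $(s,h)\models\exists\bar y.\chi$ and $\exists\bar y.\chi$ entails $\theta$. Moreover, every existential formula is effectively equivalent to a formula $\exists\bar y.\varphi'$ with $\varphi'$ basic.*

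**Theorem 1 (Small-model property).** *If a basic formula has a witness with $m$ nodes, then it has one with the same stack and tree in which every heap has $O(m^3n)$ cells. Every satisfiable existential formula $\varphi$ has a witness whose heaps have $O(|\varphi|^8)$ cells. For positive $\varphi$, the bound is $O(|\varphi|^4)$.*

**Theorem 2.** *Satisfiability is NP-complete for positive formulae and PSPACE-complete for existential formulae.*

## 5 Translation-Based Decision Procedure

Small witnesses do not suffice for entailment, because we must then recognise all models of the right-hand side. We therefore translate formulae to MSO. The obstacle is that a septraction quantifies over a new function, which may connect the locations of the given heap in any pattern. We show that it suffices to connect them in increasing order, for any linear order fixed in advance.

### 5.1 Encoding the Memory Model in MSO

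**Definition 1.** A formula $\varphi$ is *defined* by an MSO formula $\Phi$ if the following holds. For every $(s,h)$, every finite set $U$ containing $N$ and the locations of $h$, and every linear order $<$ on $U$,
$$(s,h)\models\varphi\iff(U,h,<)\models\Phi[s].$$
We call $\varphi$ *definable* if we can compute such a $\Phi$.

A *free cell* joins two distinct unnamed locations that occur in no other cell. A *repetition* in a heap is a collection of items of one of three kinds:

- the inner locations of a path, if they are unnamed and occur in no cell off the path;
- free cells;
- cells with a common target whose sources are unnamed and occur in no other cell.

**Lemma 3 (Pumping).** *For finitely many definable formulae, one can compute $L\geq1$ such that removing $L$ items from a repetition with at least $2L$ items changes the truth of none of them. In the first kind, removal means shortening the path.*

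### 5.2 Rewiring of Models

**Lemma 4 (Local changes).** *A basic formula true in $h$ stays true after each of the following operations, where $c,d$ are fresh:*

1. subdividing *a cell $(a,b)$ that has an unnamed end into $(a,c),(c,b)$;*
2. *adding a free cell, provided that $h$ is not tight;*
3. cutting *a loose cell $(a,b)$ into $(a,c),(d,b)$.*

For the next two lemmas, let $W$ be a witness for $h\models\varphi$ with $\varphi$ basic, and let $Q\supseteq K(W)$. To *detach* an end of a cell is to replace it, in that cell only, by a fresh location.

**Lemma 5 (Detaching).** *The formula $\varphi$ stays true after simultaneously detaching any set of ends of loose cells, provided that these ends lie outside $Q$.*

Select at least two cells on a $Q$-arc. Deleting them leaves an initial section, some *blocks*, and a final section, each possibly a single location. To *shuffle* the arc is to reconnect the initial section, the blocks in any order, and the final section by paths with fresh inner locations, called *links*. All other cells stay in place.

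**Lemma 6 (Shuffling).** *Fix selected cells and block orders on any set of $Q$-arcs of $h$. Then $\varphi$ holds in the shuffled heap whenever all links are sufficiently long.*

### 5.3 Translation of Septraction

Let $<$ be a linear order on the locations of $h$. A *$c$-thread* is given by a set $S$ of these locations, each of which reaches an unallocated location in $h$. For any two consecutive $v<v'$ in $S$, the thread has a path of at most $c$ cells from the unallocated location reached by $v$ to $v'$. The inner locations of these paths are fresh and pairwise distinct.

**Lemma 7 (Normal form).** *Let $\varphi,\psi$ be basic and definable. One can compute $c$ with the following property. For every model $h$ of $\varphi\mathbin{-\!\circledast}\psi$ and every order $<$, there is a heap $g\models\varphi$ with $h\uplus g\models\psi$ that consists of at most $c$ many $c$-threads and at most $c$ further cells.*

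A transduction can generate such extensions, which gives our main decidability result.

**Theorem 3.** *Every alternation-free formula is definable, even if first-order quantifiers are allowed outside its septractions. Satisfiability and entailment of these formulae are decidable.*

With quantifiers, no elementary procedure exists even for wand-free formulae [1].

## 6 Nested Magic Wands

### 6.1 Two Nested Wands

The rewiring lemmas fail once a negated septraction occurs inside another septraction. The inner one can forbid patterns in the extended heap, and the outer one can then compare cardinalities.

**Theorem 4.** *Satisfiability is undecidable for quantifier-free formulae of wand depth two with six variables.*

### 6.2 Wands without Separating Conjunction

Without $\ast$, a formula cannot inspect a part of the current heap. It sees little more than the number of list fragments.

A heap is *linear* if it is acyclic and no two cells share a target. A linear heap splits into *segments*, the maximal paths without named inner locations. The *kind* of a segment is the pair of its ends, with unnamed ends replaced by $\circ$. Segments of kind $(\circ,\circ)$ are *free*, and $f(h)$ is their number.

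The *base* of a heap consists of its allocated named locations, its cells between named locations, and two bits. The bits say whether it has an unnamed source and whether it has an unnamed target. For $t\ge1$, write $h\approx_th'$ if the bases agree and either

- neither heap is linear, or
- both are linear, they have the same non-free kinds, and $f(h)=_tf(h')$.

**Lemma 8.** *Let $h\approx_{t_1+t_2+2n}h'$, and let $h\uplus g$ be defined. Then there is $g'$ with $g\approx_{t_1}g'$ and $h\uplus g\approx_{t_2}h'\uplus g'$.*

**Theorem 5.** *Satisfiability of $\ast$-free formulae is PSPACE-complete.*

## 7 Conclusions and Future Work

Under the standard semantics, list segments combine decidably with wands that do not alternate, and with arbitrary wands in the absence of $\ast$. Wand depth two is undecidable. For positive formulae, septraction does not raise the complexity above NP.

We have not determined the complexity of entailment between positive formulae, and our procedure for it is non-elementary. Other next steps are to treat doubly-linked and nested lists, and to sharpen the bound of Theorem 1 for use in an SMT encoding.

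## A Proof of Small-Model Property

*Proof (Lemma 1).* (1) Since $R(h_i)\subseteq R(H)$, an arc of $h_i$ is an arc of $H$. The arcs of $h_i$ cover $R(h_i)$, and the arcs of $H$ share no cells.

(2) Say the cell belongs to $h_1$, which is then not tight. A shortest path in $H$ from $N$ to the source of the cell must use a cell of $h_2$. The target of the last such cell is unnamed and allocated in $h_1$, hence unallocated in $h_2$. So $h_2$ is not tight.

(3) If every $N$-arc of $H$ lay within one part, both parts would be tight. So some $N$-arc changes parts at an inner location. The outgoing cell there is loose in its part and therefore lies on a broken arc.

(4) Two tight parts share no unnamed location, since both would allocate it, so their sum is tight. The other cases follow from (2) and (3). ∎

*Proof (Lemma 2).* Restrict $s$ to the variables of $\theta$, adding one if there are none. Call $h,h'$ *$t$-similar* if there are a set $K\supseteq N$ and families $(\sigma_i)$, $(\sigma'_i)$ of cell-disjoint paths in $h$ and $h'$ such that:

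- $\sigma_i$ and $\sigma'_i$ have the same ends, which lie in $K$, and their lengths are $=_t$;
- inner locations lie outside $K$ and are not shared within a family;
- the numbers of remaining cells of $h$ and $h'$ are $=_t$, and no remaining cell lies on a path between named locations.

We claim that $t$-similar heaps agree on wand-free formulae with at most $t/2$ atom occurrences. This is immediate for atoms and boolean connectives.

For $\theta_1\ast\theta_2$, write $t=t_1+t_2$ with $t_j$ large enough for $\theta_j$, and let $h=h_1\uplus h_2$. Divide each $\sigma'_i$, and the remaining cells of $h'$, so that the numbers of cells given to part $j$ agree with those in $h$ up to $=_{t_j}$. Then $\sigma_i\subseteq h_j$ iff $\sigma'_i\subseteq h'_j$. Keep these paths as the families for part $j$. A path between named locations is a concatenation of whole family paths, so $h_j$ and $h'_j$ are $t_j$-similar. This proves the claim.

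Now let $t=2|\theta|$ and $K=K(h)$, and introduce variables for the unnamed locations of $K$. The pure part of $\chi$ states all equalities and disequalities between the variables for $K$. We conjoin $z\mapsto z\mathbin{-\!\circledast}\mathsf{true}$ for each unallocated $z\in K$. We further conjoin the separating conjunction of the following formulae.

- For each $K$-arc of length $k<t$: a chain of $k$ points-to atoms through new variables.
- For each longer arc: a chain of $t$ such atoms, followed by a list segment to the end of the arc.
- If there are $k$ loose cells: $\min(k,t)$ points-to atoms on new variables, followed by $\mathsf{true}$ if $k\ge t$.

Clearly, $h$ satisfies $\exists\bar y.\chi$, and $|\chi|=O(|\theta|^2)$. In any model of $\chi$, each location of $K$ is unallocated or starts one of the described paths. So it is not an inner location of such a path, and the remaining cells are loose. After permuting locations, the model is thus $t$-similar to $h$, and it satisfies $\theta$.

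Each such $\chi$ already arises from a heap with at most $(2n+1)t$ cells. We can therefore list the finitely many $\chi$ that arise from models of $\theta$, and $\theta$ is equivalent to the disjunction of the formulae $\exists\bar y.\chi$. Finally, $\exists$ can be pulled out of both operands of $\wedge,\vee,\ast,\mathbin{-\!\circledast}$. ∎

*Proof (Theorem 1).* Let $W$ be a witness for a basic formula, with heap $h_t$ at node $t$. Put $Q=K(W)$ and $q=|Q|\le2mn$. Arcs are $Q$-arcs. Call a cell *first* if it is the first cell of an arc of some heap of $W$, and define *last* cells likewise. There are at most $mq$ last cells.

*Pieces.* The new heap at $t$ will be a union of paths, called *pieces*:

- for each arc of $h_t$, a piece with the same ends;
- for each loose first cell $(a,b)$ of $h_t$, an *out-stub* from $a$ to a new location;
- for each loose last cell $(a,b)$ of $h_t$, an *in-stub* from a new location to $b$;
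- $k_t$ *free pieces*, each between two new locations.

Inner locations are new as well. New locations lie outside $Q$ and are not shared between the pieces of a node. Each location of $Q$ starts at most one piece, so the union is a heap. We set $k_t=0$ if $h_t$ is tight. The other numbers $k_t$ and the lengths are chosen below.

*Layouts.* A *layout* of a triangle writes each piece of the sum as a non-empty concatenation of pieces of the parts. It must alternate between the two parts, join pieces only at new ends, and use every piece of the parts once.

Consider a triangle with sum $t$ and parts $t_1,t_2$. An arc of a part is an arc of the sum, and a loose cell of the sum is loose in its part. We match the corresponding pieces one to one.

By Lemma 1(1), the remaining stubs of the parts are exactly one out-stub and one in-stub for each broken arc. We join these two stubs directly if they belong to different parts. Otherwise, we join them through a free piece of the other part. This uses $c_i$ free pieces of $t_i$, where $c_1+c_2\le q$. It leaves $r_i=k_{t_i}-c_i$ free pieces, which we place according to three cases.

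1. *Some part, say $h_{t_2}$, is tight.* By Lemma 1, no arc is broken, and $h_t$ is tight iff $h_{t_1}$ is. A layout exists if $k_t=k_{t_1}$.
2. *The sum is tight and neither part is.* There is a broken arc. If $r_1=r_2\ge0$, we insert all remaining pieces alternately at one of its junctions.
3. *None of the three heaps is tight.* A layout exists if $k_t\geq1$, $r_1,r_2\ge0$, and $|r_1-r_2|\le k_t\le r_1+r_2$. Start with $r_1+r_2$ one-piece sequences. First pair up pieces of different parts, and then attach the pairs to other sequences. Each step keeps alternation and lowers the number of sequences by one, down to $\max(1,|r_1-r_2|)$. Stop when $k_t$ sequences remain.

*Numbers.* Define integers $\delta_t$ along the tree, starting with $0$ at the root. In triangles of case 2, require $\delta_{t_i}=\delta_t+c_i$. In the other triangles, require all three values to be equal. Then $|\delta_t|\le mq$. For non-tight $h_t$, put
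$$k_t=(m+1)q+1+\delta_t\ \geq\ q+1 .$$
The conditions of cases 1 and 2 hold. In case 3, all three numbers equal some $k>c_1+c_2$, so $|c_1-c_2|\le k\le2k-c_1-c_2$. Thus every triangle has a layout. The total number $P$ of pieces over all nodes is $O(m^2q)=O(m^3n)$.

*Lengths.* We need positive lengths such that each piece of a sum is as long as its concatenation. Call a piece *rigid* if it comes from an arc that is a single cell between named locations. Such an arc is never broken, so layouts match rigid pieces only with rigid pieces. We give them length one.

For each non-rigid piece $\pi$, we mark at most one piece per node. Start by marking $\pi$, and move outwards through the tree. On entering a triangle, exactly one of its nodes has been treated.

- If that node has no marked piece, mark nothing in the other two.
- If it is the sum, mark one constituent of its marked piece.
- If it is a part, mark the piece of the sum that contains its marked piece.

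The indicator function of the marked pieces satisfies all length equations. The sum of these functions over all $\pi$ therefore gives positive lengths, with at most $P$ cells per node.

*Assembly.* Each node now has a heap, determined up to a permutation of locations fixing $Q$. In each triangle, cutting the sum according to the layout gives copies of the heaps of the two parts. Moving from the root, permute each triangle so that it agrees with the node already labelled.

It remains to check the leaves. Those other than $\mathsf{true}$, $=$, and $\neq$ occur at tight nodes, where the new heap arises only by changing the lengths of non-rigid arcs. This preserves $\mathsf{emp}$, $\mapsto$, and $\mathsf{ls}$, which proves the first claim.

For an existential formula, take a witness and discard the unused disjuncts. Replace each leaf by the formula $\chi$ that Lemma 2 provides for its heap, using new variables. We obtain a satisfiable basic formula of size $O(|\varphi|^2)$, or $O(|\varphi|)$ if the leaves are literals. Apply the first claim. Since each $\chi$ entails its leaf, the original nodes form a witness for $\varphi$. ∎

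*Proof (Theorem 2).* Guess a stack and a polynomial witness, and check its triangles and leaves. Literals can be checked in polynomial time. Wand-free formulae can be checked in polynomial space by enumerating splits. NP-hardness follows by using equalities $x_i=z$ as propositional variables. PSPACE-hardness holds already for wand-free formulae [2, 5]. ∎

## B Translation Correctness

*Proof (Lemma 3).* Consider a repetition with $k$ items. By Definition 1, we may put its private locations last in the order, item by item, and in path order for the first kind.

The resulting structure is the output of a fixed parameter-free transduction. Its input is the disjoint union of a $k$-element linear order and the rest of the structure, with the attachment points marked. By (M1) and (M2), truth is ultimately periodic in $k$. The threshold and the period are computable and independent of the rest. Let $L$ be a common multiple of the periods that exceeds the thresholds. ∎

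The next three proofs are by induction on the basic formula. The cases of $\mathsf{true}$, $=$, $\neq$, $\wedge$, and $\vee$ are immediate. For a septraction, we write $g$ for the extension and $H=h\uplus g$.

*Proof (Lemma 4).* (1) Subdivision preserves $\mathsf{ls}$, and the models of $\mathsf{emp}$ and $\mapsto$ have no eligible cell. For $\ast$, subdivide in the part containing the cell. For a septraction, subdivide in $H$.

(2) The spatial atoms have only tight models. For $\ast$, add the cell to a non-tight part, which exists by Lemma 1(4). For a septraction with $H$ non-tight, add it to $H$.

If $H$ is tight, then $g$ is not. By Lemma 1(3), there are cells $(a,v)$ and $(v,b)$ in different parts, with $v$ unnamed. Replace them by
$$(a,v),\ (v,v_1),\ (v_1,v_2),\ (v_2,b),$$
assigned alternately to the two parts, starting with the part of $(a,v)$. Up to renaming, each part gains one free cell, and $H$ is subdivided twice. Apply the induction hypothesis to $g$ and (1) to $H$.

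(3) Models of spatial atoms have no loose cells. For $\ast$, the cell is loose in its part, and we cut it there. For a septraction, cut it in $H$ if it is loose in $H$. Otherwise, $g$ is not tight by Lemma 1(2), so by (2) we may add the free cell $(c,d)$ to $g$. The new sum is $H$ with $(a,b)$ subdivided twice. This is allowed by (1), as $a$ is unnamed. ∎

*Proof (Lemma 5).* Let $E$ be the set of ends. Models of spatial atoms have no loose cells. For $\ast$, detach in the two parts separately.

For a septraction, let $E_1\subseteq E$ consist of the ends of cells that are loose in $H$. Let $F$ consist of all ends outside $Q$ of those cells of $g$ that are loose in $H$. These cells are also loose in $g$. By induction, we may detach $F$ in $g$ and $F\cup E_1$ in $H$. Call the results $g_1$ and $H_1$. Detaching loose cells does not change the reachable part of any heap.

Every remaining end in $E$ belongs to a cell $e\in R(H)$ and lies at an inner location $v$ of a $Q$-arc of $H$. Subdivide $e$, and give the half incident to $v$ to the extension. This detaches the end in $h$, and it only subdivides $H_1$.

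It remains to check the extension. By the choice of $F$, the only cell of $g_1$ that can meet $v$ is the other cell of the arc at $v$. If that cell is in $g_1$, the new cell prolongs it at an unnamed end of degree one. Up to renaming, this is a subdivision.

Otherwise, $v$ does not occur in $g_1$, and the one or two new cells at $v$ form an isolated path with unnamed locations. Since $e$ is reachable in $H_1$ and loose in its part, $g_1$ is not tight by Lemma 1(2). So Lemma 4(1) and (2) allow us to add this path. ∎

*Proof (Lemma 6).* Every link has an unnamed end. By Lemma 4(1), it suffices to find one choice of link lengths that works.

A shuffled list is a list, and the models of $\mathsf{emp}$ and $\mapsto$ have no arc with two cells. For a septraction, the arcs of $h$ are arcs of $H$, so we shuffle $H$ and keep $g$.

For $\ast$, first shuffle the arcs that belong to a part, using the induction hypothesis. Suppose that a broken arc is to be shuffled too. Then its cells are loose in their parts, and neither part is tight. The shuffles already performed change neither fact.

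Cut every selected cell of the broken arcs in its part, by Lemma 4(3). Each required link must now join a cell $(a,c)$ to a cell $(d,b)$, where $c,d$ were created by cutting. If the two cells lie in different parts, rename one part so that $c=d$. Otherwise, add the free cell $(c,d)$ to the other part, by Lemma 4(2). The parts stay disjoint, and their sum is the required shuffle. ∎

*Proof (Lemma 7).* Take a witness $W$ for the septraction, with extension $g$ and sum $H$. We modify $g$ in three steps, keeping $h$ fixed and preserving $g\models\varphi$ and $H\models\psi$.

*Step 1: detach.* Let $Q_0=K(W)$. Detach all ends outside $Q_0$ of those cells of $g$ that are loose in $H$. Lemma 5 applies to both $g$ and $H$. Each of these cells is now free in $H$, or has its source in $Q_0$, or leads from a private source into $Q_0$.

*Step 2: sort.* Take a witness $W'$ for the new $H\models\psi$, and put $Q=Q_0\cup K(W')$. The size of $Q$ has a computable bound. On every $Q$-arc of $H$ with at least two cells from $g$, select all cells from $g$. Each block is a path in $h$ or a single location, and its last location is unallocated in $h$.

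Order first the blocks whose locations occur in $h$, increasingly by their first locations. Put the other blocks after them. Shuffle with long links, and give the links to $g$. By Lemma 6, $\psi$ still holds in the sum.

By Step 1, $g$ has no cell off the arc at an inner location of the arc. So $g$ meets the arc in maximal subpaths that touch the rest of $g$ only at the ends of the arc. Both before and after shuffling, the number of these subpaths is one more than the number of blocks containing a cell. The start of the first subpath and the end of the last one are unchanged. With long enough links, the new $g$ is therefore a renaming of a subdivision of the old one. By Lemma 4(1), it satisfies $\varphi$.

*Step 3: pump.* On each shuffled arc, $g$ now consists of paths joining the initial section, the sorted blocks that occur in $h$, and the final section. Their inner locations form repetitions in both $g$ and $H$. So do the free cells from Step 1, and the cells from private sources into any one location of $Q_0$.

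By Lemma 3, reduce each repetition to fewer than $2L$ items. The paths between consecutive sorted blocks of an arc then form a $2L$-thread. What remains are the first and last path on each shuffled arc, at most one cell on each other arc, and the loose cells. Their total size is bounded in terms of $|Q|$ and $L$. ∎

*Proof (Theorem 3).* Atoms are definable, and definability is preserved by boolean connectives. For $\ast$, quantify over the set of sources of the first part. For $\exists y$, the value of $y$ is either in $U$ or, up to renaming, a single new element. The second case is handled by (M1).

We show by induction that basic formulae are definable. Only $\varphi\mathbin{-\!\circledast}\psi$ remains. Let $c$ be as in Lemma 7. A $c$-thread is determined by its set $S$ and a colouring of $S$ with the path lengths. The unallocated location reached from $v$ and the successor of $v$ in $S$ are MSO-definable. Inner locations can be taken from copies of $v$. The $c$ further cells have finitely many possible shapes and are specified by boundedly many old and new locations.

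Hence finitely many computable transductions generate from $(U,h,<)$, up to renaming, all extensions of the form in Lemma 7. We order their outputs lexicographically. By (M1), we can state that in some output the new relation $g$ is a heap disjoint from $h$, with $g\models\varphi$ and $h\uplus g\models\psi$. Here we use the MSO definitions of $\varphi$ and $\psi$, which are correct for every universe and order.

This statement implies the septraction, and the converse is Lemma 7. So basic formulae are definable. By Lemma 2 and the closure properties above, so are all formulae in the theorem.

For decidability, encode $(U,h)$ as a tree. Delete one cell from each cycle and mark its target. Place the roots of the resulting forest under a new root, and order siblings arbitrarily. Conversely, every such marked tree defines a heap: each child of the root points to the first marked node of its subtree, if there is one, and each deeper node points to its parent. Take preorder for $<$.

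Both relations are MSO-definable in the tree, and the choice of $<$ is irrelevant by Definition 1. So (M3) decides satisfiability. Finally, $\varphi\models\psi$ iff $\varphi\wedge\neg\psi$ is unsatisfiable. ∎

## C Undecidability at Wand Depth Two

*Proof (Theorem 4).* We reduce from state reachability in two-counter machines, which is undecidable [10]. Let $\Sigma$ consist of the states and the operations $\mathit{inc}_i,\mathit{dec}_i,\mathit{zero}_i$ for $i=1,2$. We write $\#a$ for the number of occurrences of a letter $a$.

An accepting computation is a word $q_0o_1q_1\cdots o_kq_k$ from the initial to the final state in which each factor $qoq'$ is a transition. Every prefix must satisfy $\#\mathit{dec}_i\le\#\mathit{inc}_i$, with equality if it ends in $\mathit{zero}_i$.

*Formulae of depth one.* We use variables $x,u,w,z,p,r$ and assert that they are pairwise distinct. Size constraints are wand-free, as they can be built from $\neg\mathsf{emp}$, $\ast$, and boolean connectives. Define

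$$
\begin{aligned}
\mathsf{lin}(v,v')&=\mathsf{true}\mathbin{-\!\circledast}\mathsf{ls}(v,v'),\\
\mathsf{alloc}(v)&=\neg(v\mapsto v\mathbin{-\!\circledast}\mathsf{true}),\\
\mathsf{each}(\theta)&=\neg((\mathsf{size}{=}1\wedge\neg\theta)\ast\mathsf{true}),\\
\mathsf{clean}&=\mathsf{each}(\mathsf{lin}(u,w)\wedge\mathsf{lin}(w,u)),\\
\mathsf{path}&=\neg\mathsf{emp}\wedge(\mathsf{size}{=}2\mathbin{-\!\circledast}\mathsf{ls}(u,w)),\\
\mathsf{star}_k&=\mathsf{size}{=}k\wedge\neg((\mathsf{size}{=}2\wedge\mathsf{lin}(u,w))\ast\mathsf{true}),\\
\mathsf{big}_k&=\mathsf{star}_k\ast\mathsf{true}.
\end{aligned}
$$

A single cell $(a,b)$ satisfies $\mathsf{lin}(v,v')$ iff $a\ne b$, $b\ne s(v)$, and $a\ne s(v')$. So a heap is clean iff it has no self-loop and avoids $u,w$. A clean heap satisfies $\mathsf{path}$ iff it is an open path.

Two clean cells fail $\mathsf{lin}(u,w)$ iff they share a target or form a cycle. For $k\ge3$, it follows that $\mathsf{star}_k$ describes $k$ cells with a common target. We call these cells a *star* and the target its *centre*. Thus $\mathsf{big}_k$ says that some in-degree is at least $k$.

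We assert $\mathsf{clean}\wedge\mathsf{each}(\mathsf{lin}(z,w)\wedge\mathsf{lin}(w,z)\wedge\mathsf{lin}(x,w))$. Then the heap and its subheaps are clean and avoid $z$, and $x$ is not a target.

*In-degrees.* Put $\mathsf{at}_j=(\mathsf{star}_{j+1}\wedge\mathsf{alloc}(z))\ast\mathsf{true}$. For a finite set $A$ of positive integers, define
$$\mathsf{deg}(A)=\neg\Big((\mathsf{size}{=}1\wedge\mathsf{alloc}(z)\wedge\mathsf{clean})\mathbin{-\!\circledast}\big(\mathsf{at}_1\wedge\bigwedge_{j\in A}\neg(\mathsf{at}_j\wedge\neg\mathsf{at}_{j+1})\big)\Big).$$
The added cell lies on no cycle, so $\mathsf{at}_j$ says that its target has at least $j$ other predecessors. Hence $\mathsf{deg}(A)$ says that all non-zero in-degrees lie in $A$. It has wand depth two.

*Words.* Let $D=2|\Sigma|+2$. Give the letters distinct even codes $d(a)\in[D,2D-2]$, and let $C$ be the set of codes. No code is a sum of two codes. Define

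$$
\begin{aligned}
\mathsf{letter}_a&=\mathsf{size}{=}d(a)\wedge\mathsf{deg}(\{d(a)\}),\\
\mathsf{chain}&=\mathsf{deg}(C)\wedge\big((\mathsf{path}\wedge\mathsf{alloc}(x))\ast\mathsf{deg}(C-1)\big),\\
\mathsf{all}(\theta)&=\neg((\mathsf{chain}\wedge\neg\theta)\ast\mathsf{deg}(C)).
\end{aligned}
$$

By parity, $\mathsf{chain}$ holds iff the heap consists of stars with sizes in $C$ whose centres $v_1,\dots,v_k$ form an open path $s(x)\to v_1\to\dots\to v_k$. The sizes spell a word.

A split into two parts satisfying $\mathsf{deg}(C)$ cannot divide a star. If one part is a chain, it therefore consists of the first $j$ stars for some $j$. Conversely, the first $j$ stars always form a chain. So $\mathsf{all}(\theta)$ says that all non-empty prefixes satisfy $\theta$.

Put $\mathsf{ends}_\varepsilon=\mathsf{chain}\vee\mathsf{emp}$ and $\mathsf{ends}_{ya}=\mathsf{chain}\wedge(\mathsf{ends}_y\ast\mathsf{letter}_a)$. On chains, $\mathsf{ends}_y$ says that the word ends with $y$. We assert $\mathsf{chain}$ and that the word ends in the final state. We also assert that each prefix is the initial state alone, ends with a state followed by an operation, or ends with a transition. This expresses all conditions except those on the counters.

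*Counting.* For distinct operations $a,b$ and $d=d(a)$, define

$$
\begin{aligned}
\mathsf{close}&=(\mathsf{star}_d\ast\mathsf{star}_d\ast\mathsf{size}{\le}1)\wedge(\mathsf{path}\ast\neg\mathsf{big}_d),\\
\mathsf{short}&=\mathsf{clean}\wedge\neg((\mathsf{size}{=}2\wedge\mathsf{path})\ast\mathsf{true}),\\
\mathsf{weave}&=\mathsf{short}\mathbin{-\!\circledast}\big((\mathsf{ls}(p,r)\ast\neg\mathsf{big}_d)\wedge\neg(\mathsf{close}\ast\mathsf{true})\big),\\
\mathsf{pick}&=(\mathsf{deg}(\{1,d\})\wedge\mathsf{weave})\ast\mathsf{deg}((C\setminus\{d\})\cup\{d(b)-1\}),\\
\mathsf{leq}_{a,b}&=\mathsf{deg}(C\setminus\{d\})\vee(\mathsf{letter}_b\ast(\mathsf{deg}(C)\wedge\mathsf{pick})).
\end{aligned}
$$

These formulae have wand depth at most two.

We first show that a chain satisfying $\mathsf{leq}_{a,b}$ has $\#a\le\#b$. The first disjunct means $\#a=0$. In the second, a whole $b$-star is removed. By parity and the range of the codes, the left part chosen by $\mathsf{pick}$ consists of all $a$-stars and at most one cell from each remaining $b$-star. Call these at most $\#b-1$ cells *spacers*.

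Let $g$ be the extension provided by $\mathsf{weave}$. The list from $p$ to $r$ enters every $a$-centre, because all in-degrees outside the list are below $d$. Suppose that no spacer lies on the list between two consecutive $a$-centres. Then all cells between them, except possibly the last, belong to $g$. Since $g$ contains no open path of two cells, the centres are at distance at most two.

Take $d$ cells into each of the two centres, including the list cells, and add the middle cell if the distance is two. This subheap satisfies $\mathsf{close}$, a contradiction. So there are at least $\#a-1$ spacers, and $\#a\le\#b$.

For the converse, consider the *standard chain* of a prefix of a computation. In it, $v_k$ is unallocated, only $s(x)$ is named, and all cells off the path have private sources. Let $1\le\#a\le\#b$.

Remove one $b$-star. Pick all $a$-stars, and one cell with a private source from each of $\#a-1$ other $b$-stars. Operations are never adjacent, so these stars and spacers share no locations. Link them alternately from $p$ to $r$ by single cells, each leading to a private source or to $r$. These cells share no locations either, so they satisfy $\mathsf{short}$.

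The sum satisfies $\mathsf{ls}(p,r)\ast\neg\mathsf{big}_d$. Its in-degrees are at most $d$, and equal to $d$ only at $a$-centres. A subheap satisfying $\mathsf{close}$ would have a path of at most three cells entering two $a$-centres. But these centres are at distance at least four. So $\mathsf{leq}_{a,b}$ holds.

Finally, for $i=1,2$, we assert
$$\mathsf{all}\big(\mathsf{leq}_{\mathit{dec}_i,\mathit{inc}_i}\wedge(\neg\mathsf{ends}_{\mathit{zero}_i}\vee\mathsf{leq}_{\mathit{inc}_i,\mathit{dec}_i})\big).$$
Every model of all the assertions spells an accepting computation. The standard chain of an accepting computation is a model. ∎

## D Complexity without Separating Conjunction

*Proof (Lemma 8).* Put $H=h\uplus g$ and $t=t_1+t_2+2n$. The base of a sum is determined by the bases of its parts, so the bases of the sums will agree automatically. A *fresh copy* of $g$ is a renaming that shares only named locations with $h'$. It is disjoint from $h'$.

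If $h$ or $g$ is not linear, take a fresh copy. From now on, both are linear.

*Case 1: two cells of $H$ share a target.* They come from different parts. If the target is named, take a fresh copy. Otherwise, one part has an unallocated unnamed target, and the other has an unnamed target. The same holds for $h'$ and $g$. Take a fresh copy and identify these two targets. The heaps stay disjoint, and their sum is not linear.

In the remaining cases, $g$ meets $h$ only in named locations and ends of segments. Given a kind-preserving matching between some segments of $h$ and $h'$, we can *transfer* $g$. We rename the ends of matched segments to the corresponding ends in $h'$, and all other unnamed locations to fresh ones. The result is disjoint from $h'$.

*Case 2: no target is shared, but $H$ has a cycle.* If the cycle avoids the free segments of $h$, match the non-free segments and transfer $g$. The cycle persists. Otherwise, $g$ has an unnamed target and $h'$ has a free segment, so we can create a shared target as in Case 1.

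*Case 3: $H$ is linear.* If $f(h)=f(h')$, match all segments and transfer $g$. Only the lengths of segments change.

Otherwise, both numbers are at least $t$. It suffices to change $f(h)$ by one in either direction, within this range, while preserving the non-free kinds and the base of $h$ and the classes of $g$ and $H$. Each segment of $H$ is a concatenation of segments taken alternately from $h$ and $g$.

To increase $f(h)$, note that a free segment of $h$ either ends a segment of $H$ or is followed by a segment of $g$. Hence $f(h)\le f(H)+f(g)+2n$. If $f(H)\ge t_2$, add a free cell to $h$. Otherwise, $f(g)\ge t_1$, and some segments of $h$ and $g$ meet at an unnamed location. Insert there one new segment for each part, keeping alternation.

To decrease $f(h)>t$, use the first of the following steps that applies.

- If a free segment of $h$ begins or ends a longer segment of $H$, delete it.
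- If more than $t_2$ free segments of $h$ are whole segments of $H$, delete one.
- Otherwise, more than $t_1+2n$ free segments of $h$ lie between two segments of $g$. At most $n$ of the segments following them are non-free, so more than $t_1$ are free. Delete one such consecutive pair, and join what precedes it to what follows it, if anything does.

Every part that changes has a free segment both before and after the step, so all bases are preserved. ∎

*Proof (Theorem 5).* Atoms are invariant under $\approx_1$. By Lemma 8 and induction, a $\ast$-free formula $\varphi$ and all its subformulae are invariant under $\approx_t$ for $t=(2n+1)|\varphi|$.

We next show that an extension $g$ of $h$ can be shrunk to $O(|h|+n+t)$ cells without changing the $\approx_t$-classes of $g$ and $h\uplus g$. Let $P$ consist of $N$ and the locations of $h$.

- If $g$ is linear, keep at most $t$ of its free segments that avoid $P$, deleting the surplus.
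- If $g$ is not linear, keep its cells with named sources. Also keep one cell with an unnamed source and one with an unnamed target, if they exist. Finally, keep either two cells with a common target or one cycle.

Then repeatedly contract a cell between two distinct locations outside $P$ that both have exactly one incoming and one outgoing cell. These steps preserve both classes and leave $O(|P|+t)$ cells.

Taking $h=\emptyset$ shows that each class has a representative with $O(n+t)$ cells. Since $\approx_t$ can be checked in polynomial time, such a representative can be found in polynomial space.

We now evaluate formulae recursively on representatives. At a septraction, enumerate all small extensions $g$ up to renaming. Replace $g$ and $h\uplus g$ by representatives before the recursive calls. This takes polynomial space, and so does enumerating the stacks up to their equalities and the initial representatives.

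For hardness, take a closed prenex quantified boolean formula with distinct variables $X_i$. Replace each occurrence of $X_i$ in its matrix by $x_i\hookrightarrow y$. With $\beta_i=x_i\mapsto y\vee x_i\mapsto y'$, replace $\exists X_i.\,\psi$ by $\beta_i\mathbin{-\!\circledast}\psi$ and $\forall X_i.\,\psi$ by $\beta_i\mathbin{-\!\ast}\psi$. Conjoin $\mathsf{emp}$ and the pairwise distinctness of all variables. The result is satisfiable iff the given formula is true. ∎
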